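\documentclass[10pt,a4paper,parskip=half]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Stability of Self-Shrinking Grains under the Mean Curvature Flow with Triple Junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the self-shrinking lens is a stable singularity model for the mean curvature flow with triple junctions in $\R^{n+1}$ for every $n\ge1$, and that the Brakke spoon and the three-ray star are stable in the plane. After a small perturbation, which need not have any symmetry, the grain still vanishes at a point and the rescaled flow converges exponentially to a rotated copy of the model. In the plane this confirms the stability of these three shrinkers, as conjectured by Mantegazza, Novaga, Pluda and Schulze. The proof rests on a version of the \textit{generalized principle of linearized stability}.
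\end{abstract}

{\small
\textbf{Keywords:} mean curvature flow, triple junctions, self-shrinkers, stability, network flow, lens

\textbf{AMS subject classifications:} 53E10, 35K55, 35B35, 35B44, 37L15}

\section{Introduction}\label{sec:intro}

In the simplest model of grain growth each grain boundary moves by its mean curvature, and three boundaries meet at angles of $120$ degrees. Weak solutions of this evolution law go back to Brakke \cite{Bra78}. Classical solutions were constructed by Bronsard and Reitich \cite{BR93} for curves, and by Freire \cite{Fre10}, Depner, Garcke and Kohsaka \cite{DGK14} and Schulze and White \cite{SW20} in higher dimensions. The structure coarsens because grains disappear. By Huisken's monotonicity formula \cite{Hui90} such an event is modelled on a self-shrinker, that is, on a critical point of
\[
\mathcal F(\Sigma):=\int_\Sigma e^{-|x|^2/2}\,d\mathcal H^n .
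\]
Only those shrinkers that persist under perturbations of the flow can be expected to be observed. Without junctions the situation is well understood: convex hypersurfaces shrink to round points by Huisken \cite{Hui84}, and Colding and Minicozzi \cite{CM12} showed that the sphere is the only closed shrinker which is linearly stable up to its symmetries.

Much less is known when junctions are present. The planar shrinkers enclosing one region were classified by Chen and Guo \cite{CG07}. Mantegazza, Novaga, Pluda and Schulze \cite{MNPS24} conjectured that, apart from the circle and some configurations without a bounded region, the dynamically stable ones are the Brakke spoon, the lens and the three-ray star. Chang \cite{Cha21} proved the linear instability of the four other shrinkers with one region and of all shrinkers with at least two regions. In the positive direction, Schn\"urer et al.\ \cite{Sch11} and Bellettini and Novaga \cite{BN11} studied symmetric planar lenses. Pluda \cite{Plu16} and Mantegazza, Novaga and Pluda \cite{MNP17} identified subsequential blow-up limits for networks with at most two junctions. In $\R^3$, Baldi, Haus and Mantegazza \cite{BHM19} proved that a lens-shaped shrinker exists. To our knowledge no shrinking grain with a junction has been shown to be stable in $\R^{n+1}$, $n\ge2$, even on the linear level.

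We show that in every dimension there is exactly one rotationally symmetric lens and that it is stable. We also prove the stability of the spoon and of the three-ray star. The result is local in space. It applies to any flow which is close to the model in a large ball at a single time, whatever the flow looks like outside that ball. Unless the flow is stopped earlier by an event outside the inner half of this ball, the grain shrinks to a point, and the blow-up is unique and equal to a rotation of the model. We make no claim about initial data far from the model.

The strategy is taken from the work of Abels, Garcke and M\"uller \cite{AGM15} on spherical caps with line tension. They write the surface as a graph with a tangential correction at the contact line and separate variables in the linearized problem. They then identify its null space with the tangent space of a manifold of equilibria and apply the generalized principle of linearized stability of Pr\"uss, Simonett and Zacher \cite{PSZ09}. Our equilibria are the rotations of a shrinker, and two new difficulties occur. First, the shrinkers are not compact and have unstable directions caused by the choice of the blow-up point, so that \cite{PSZ09} does not apply. We prove a suitable version of the principle by a blow-up iteration of the kind introduced by Allard and Almgren \cite{AA81}. Second, the lens is not explicit. We control its spectrum by comparison functions built from its own curvatures. One mode requires a quantitative bound for the radius of the junction, which has to be uniform in the dimension.

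Section \ref{sec:shrinkers} describes the shrinkers and the linearized flow. In Section \ref{sec:GPLS} we formulate the stability principle, and in Section \ref{sec:maxreg} we derive it from local maximal regularity estimates. Its spectral hypothesis is verified in Section \ref{sec:appl}, which ends with the main result, Theorem \ref{thm:main}.

\section{Lenses, Spoons and Stars}\label{sec:shrinkers}

A \emph{regular cluster} in an open set $U\subseteq\R^{n+1}$ is a relatively closed set with the following local structure. Near each of its points it is either a smooth hypersurface, or the union of three smooth hypersurfaces which meet at $120$ degrees along their common boundary, the \emph{junction}. A \emph{flow} in $U$ is a family $(M_t)_{t\in[t_0,t^*)}$ of regular clusters whose sheets move with velocity $-H\nu$, where $\nu$ is a unit normal and $H=\operatorname{div}\nu$. We require it to be relatively closed in space-time and smooth up to the junction and up to $t=t_0$. Since the conormals balance, a flow is a Brakke flow. In particular it obeys the localized monotonicity formula and avoids shrinking balls, see \cite{Bra78,Eck04}.

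A regular cluster $\Sigma$ in $\R^{n+1}$ is a \emph{shrinker} if $H=h:=x\cdot\nu$. Then $\sqrt{-2t}\,\Sigma$, $t<0$, is a flow. We say that $\Sigma$ has \emph{flat ends} if outside some ball it agrees with a cone $\mathcal C$, which is a hyperplane or, for $n=1$, a finite union of rays.

We begin with hypersurfaces which are symmetric about the $z$-axis, $z=x_{n+1}$. Let $(r(s),z(s))$ be the profile curve, parametrized by arc length, with angle $\phi$. We abbreviate
\[
c:=\cos\phi,\quad \sigma:=\sin\phi,\quad k:=\frac\sigma r,\quad h=r\sigma+zc,\quad g:=rc-z\sigma,\quad \beta(r):=r-\frac{n-1}r .
\]
The shrinker equation becomes
\begin{equation}\label{eq:ode}
r'=c,\quad z'=-\sigma,\quad \phi'=\kappa:=h-(n-1)k,\qquad r(0)=\phi(0)=0,\quad z(0)=a>0 .
\end{equation}
Near the axis this is the singular initial value problem $z_{rr}=(1+z_r^2)(\beta(r)z_r-z)$. By the contraction principle it has a unique smooth solution, and $z/a$ depends smoothly on $a\ge0$. A \emph{cap} with \emph{contact angle} $\theta\in(0,\frac\pi2)$ is a solution on $[0,S]$ with $c>0$, with $z>0$ on $[0,S)$, and with $z(S)=0$ and $\phi(S)=\theta$. Its radius is $R:=r(S)$. A \emph{lens} consists of a cap with $\theta=\frac\pi3$, its mirror image, and the flat sheet $\{z=0,\ r\ge R\}$.

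Set $v:=\kappa-k=h-nk$ and $\omega:=v/h$. Differentiation gives
\begin{equation}\label{eq:first}
h'=\kappa g,\qquad g'=1-\kappa h,\qquad k'=\frac{cv}r,\qquad (r^nv)'=r^n\kappa g .
\end{equation}
We also use the weights $\rho_0:=r^{n-1}e^{-(r^2+z^2)/2}$ and $W:=h^2\rho_0$, and the operators
\[
\cL f:=\frac{(\rho_0f')'}{\rho_0},\qquad L_l:=\cL+|A|^2+1-\frac{l(l+n-2)}{r^2},\qquad \cD f:=\frac{(Wf')'}W ,
\]
where $|A|^2=\kappa^2+(n-1)k^2=\kappa v+kh$. From \eqref{eq:first} and $cg=r-\sigma h$ one computes
\begin{gather}
\cL r=-\beta(r),\qquad \cL\phi=(n-1)\frac{\sigma c}{r^2},\qquad L_1g=0,\label{eq:id1}\\
L_0h=2h,\qquad L_0(zc)=2\kappa\sigma^2,\qquad L_0v=2v+\frac{2nc^2}{r^2}v .\label{eq:id2}
\end{gather}
The last formula is Simons' identity; it follows from $L_0k=2k-2c^2v/r^2$. Since $L_0(hf)=h(\cD+2)f$, it can be written as
\begin{equation}\label{eq:omega}
\cD\omega=\frac{2nc^2}{r^2}\,\omega .
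\end{equation}
At the rim of a cap we write $\beta:=\beta(R)$. There
\begin{equation}\label{eq:rim}
h=R\sin\theta,\quad g=R\cos\theta,\quad \kappa=\beta\sin\theta,\quad v=\Big(\beta-\frac1R\Big)\sin\theta,\quad q:=\frac{h'}h=\kappa\cot\theta=\beta\cos\theta .
\end{equation}

\begin{lemma}\label{lem:shape}
The solution of \eqref{eq:ode} yields a cap if and only if $a<\sqrt n$. In this case $g,v>0$ on $(0,S]$, the functions $h,k,\kappa,\omega$ are increasing, and $R^2>n$.
\end{lemma}

\begin{proof}
We have $g'(0)=1-a^2/n$. By \eqref{eq:first}, $v$ has the sign of $n-a^2$ for small $s>0$. As long as $h,c>0$, equation \eqref{eq:omega} shows that $\omega$ and $\omega'$ keep this sign, and so does $k'$. Moreover,
\begin{equation}\label{eq:hprime}
h(1-\omega)=nk,\qquad h'(1-\omega)=nk'+h\omega' .
\end{equation}

Let $a<\sqrt n$. Then $k\ge a/n$ and $\omega<1$, so $h$ increases and stays positive while $c>0$. Also $\kappa=k+h\omega\ge a/n$ increases, and $g=h'/\kappa>0$. Hence $c$ has a first zero. There $\omega'>0$, and thus $-z=g>0$. The curve therefore reaches $z=0$ with $\phi<\frac\pi2$. By \eqref{eq:rim}, $v(S)>0$ means $R^2>n$.

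The value $a=\sqrt n$ gives the hemisphere, which is not a cap. Suppose that some $a>\sqrt n$ gives a cap. From $(r^{n-1}\sigma)'=r^{n-1}ch$ and $h=r\sigma+zc$ we see that $\sigma$ and $h$ stay positive on $(0,S]$. Now \eqref{eq:hprime} gives $\kappa g=h'<0$ on $(0,S]$. So $g$ remains negative, which contradicts \eqref{eq:rim}.
\end{proof}

Let $j$ be the normal component of the derivative of the solution with respect to $a$. Then $L_0j=0$, $j(0)=1$ and $j'(0)=0$. The next lemma compares $j$ with $zc$ by means of a Darboux transformation.

\begin{lemma}\label{lem:jacobi}
On every cap the function $f:=j/h$ satisfies $f'<0$ on $(0,S]$, and
\[
f'(S)<\frac{\cot\theta}{\kappa(S)}\,f(S).
\]
\end{lemma}

\begin{proof}
We have $\cD f=-2f$. The function $\psi:=zc/h=(1+r\tan\phi/z)^{-1}$ satisfies $\psi'<0$ on $(0,S]$. By \eqref{eq:id2},
\[
\cD\psi+2\psi=G:=\frac{2\kappa\sigma^2}h=\frac2n\big(1+(n-1)\omega\big)\sigma^2 ,
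\]
and $G'>0$ by Lemma \ref{lem:shape}. The quantity $Z:=W(f'\,\cD\psi-\psi'\,\cD f)$ vanishes at $0$ and satisfies $Z'=Wf'G'$. For small $s>0$ we have $f'<0$. At a first positive zero of $f'$ we would get $Z<0$, but also $Z=-W\psi'f''\ge0$. Hence $f'<0$ on $(0,S]$ and $Z(S)<0$. The claim follows, because $\psi=0$, $\psi'=-\cos\theta/R$ and $G=2\kappa\sin\theta/R$ at $S$.
\end{proof}

\begin{thm}\label{thm:unique}
For each $n\ge1$ and $\theta\in(0,\frac\pi2)$ there is exactly one cap with contact angle $\theta$. In particular there is exactly one lens.
\end{thm}

\begin{proof}
At fixed $s$ we have $\partial_a\phi=-j'$ up to a tangential term, and the rim moves by $j\cot\theta$ along the curve. Therefore
\[
\frac{d\theta}{da}=-(j'-qj)(S)=-(hf')(S)>0 .
\]
As $a\uparrow\sqrt n$ we have $\theta\to\frac\pi2$ by continuous dependence. As $a\downarrow0$, $z/a$ tends to the regular solution of $y''-\beta(r)y'+y=0$ with $y(0)=1$. All further Taylor coefficients of $y$ in $r^2$ are negative, so $y$ has a simple zero. Hence $\theta\to0$.
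\end{proof}

Existence for $n=2$ and $\theta=\frac\pi3$ is the theorem of \cite{BHM19}, and the planar lens is treated in \cite{CG07,Sch11}. The following bound uses the value of the angle.

\begin{lemma}\label{lem:beta}
The lens satisfies $\beta^2\ge\frac12+R^{-2}$.
\end{lemma}

\begin{proof}
Here $c\ge\frac12$. Since $\kappa$ is increasing and $\kappa\ge\sigma/r$,
\[
z=\int_\phi^{\pi/3}\frac{\sin\tilde\phi}\kappa\,d\tilde\phi\le\Big(c-\frac12\Big)\frac r\sigma .
\]
Thus $g\ge r/2$ and $h\le r(2-c)/(2\sigma)$, so that $h'/h\ge\kappa\sigma/(2-c)$. Moreover $\beta(r)\sigma=\kappa-zc\le\kappa$. Put
\[
e(c):=2c^2-1+\frac{2c\sigma^2}{2-c}=\frac{(2c-1)(2+c-2c^2)}{2-c}\ge0 .
\]
For $F:=r\sigma^2$ we obtain from \eqref{eq:id1}
\begin{align*}
\frac{\cD F}F-\frac{2nc^2}{r^2}
&=2\kappa^2\,\frac{c^2-\sigma^2}{\sigma^2}-\frac{\beta(r)}r+\frac{4\kappa c^2}{r\sigma}+\frac{2h'}h\Big(\frac{2\kappa c}\sigma+\frac cr\Big)-\frac{2c^2}{r^2}\\
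&\ge\frac{2\kappa^2}{\sigma^2}\,e(c)+\frac\kappa{r\sigma}\big(e(c)+2c^2\big)-\frac{2c^2}{r^2}\ \ge\ 0 .
\end{align*}
Together with \eqref{eq:omega} this shows that $W(F'\omega-F\omega')$ is non-decreasing. It vanishes at $0$, so $\omega'/\omega\le F'/F$ at $S$. By \eqref{eq:first} and \eqref{eq:rim} this inequality reads
\[
\frac1{\beta-1/R}-\frac1R\le2\beta+\frac1R ,
\]
which is the assertion.
\end{proof}

We turn to the \emph{Brakke spoon} and the \emph{three-ray star}, see \cite{CG07,MNPS24}. These planar shrinkers consist of a closed curve with one, respectively three, corners and of a radial ray starting at each corner. By symmetry the closed curve is made of two, respectively six, congruent arcs. Each arc starts orthogonally on a line of symmetry and ends in a corner, whose distance from the origin we call $R$. Its tangent turns by $\Phi=\frac{5\pi}6$ for the spoon and by $\Phi=\frac\pi6$ for the star. On such an arc $\kappa=h=C_*e^{|x|^2/2}$ with $C_*>0$. As a function of the turning angle, $h$ solves
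\begin{equation}\label{eq:AL}
h_{\phi\phi}+h=\frac1h,\qquad h_\phi(0)=0,\qquad h(\Phi)=\frac{\sqrt3}2R,\qquad h_\phi(\Phi)=\frac R2 .
\end{equation}
Here $g=h_\phi$ is the tangential component of $x$, and $|x|^2=h^2+g^2$. By Abresch and Langer \cite{AL86}, consecutive critical points of a non-constant solution have a distance $\Pi\in(\frac\pi2,\frac\pi{\sqrt2})$. Hence $g$ has no zero in $(0,\Phi]$ for the star, and exactly one, namely $\Pi$, for the spoon.

\begin{lemma}\label{lem:planar}
For the spoon and for the star we have $R<1$. For the star we also have $h^2\ge\frac16$.
\end{lemma}

\begin{proof}
Consider the last part of the arc, from the minimum $a<1$ of $h$ to the corner. It turns by $\Phi_1=\frac\pi6$ or by $\Phi_1=\frac{5\pi}6-\Pi<\frac\pi3$, and after a rotation it solves \eqref{eq:ode} with $n=1$. The corner has polar angle $\Phi_1+\frac\pi6<\frac\pi2$, measured from the $z$-axis, so $z>0$ there. From $d\tan\phi/dr=h/c^3\ge a$ we get $z\le a(1-r^2/2)$. Hence $r^2<2$ and $R^2\le1+r^4/4<2$.

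Assume $R\ge1$. Since $|x|^2-2\log h$ is constant,
\[
a^2-2\log a=R^2-2\log R+\log\tfrac43\in(1.28,\,1.60).
\]
This forces $0.5<a<0.7$. The function $y=h-1$ solves $y_{\phi\phi}+(1+1/h)y=0$. The coefficient is at most $3$, and at most $2$ where $y\ge0$. By Sturm comparison,
\[
\Pi\ge\frac\pi{2\sqrt2}+\frac\pi{2\sqrt3},
\]
and $1-h\ge(1-a)\cos(\sqrt3\phi)$ for $\sqrt3\phi\le\frac\pi2$, where $\phi$ is measured from the minimum. At the corner $1-h\le1-\frac{\sqrt3}2<\frac{1-a}2$. Therefore $\Phi_1>\frac\pi{3\sqrt3}$. This excludes $\Phi_1=\frac\pi6$. It also gives $\Pi+\Phi_1>0.834\,\pi>\frac{5\pi}6$. So $R<1$ in both cases.

The corner of the star is $(r,z)=(\frac{\sqrt3}2R,\frac R2)$. Hence $a>R/2$ and
\[
\frac{\sqrt3}2R=\int_0^{\pi/6}\frac{\cos\phi}h\,d\phi\ge\frac1{\sqrt3R}.
\]
Thus $h^2\ge R^2/4\ge\frac16$.
\end{proof}

Next we describe flows near an arbitrary shrinker $\Sigma$ with flat ends and junction $\Gamma$. Near a point of $\Gamma$ we number the sheets by $i=1,2,3$ and orient them so that $\sum\nu_i=0$ on $\Gamma$. Let $\mu_i$ be the outer conormals and $\kappa_i:=\mu_i\cdot\partial_{\mu_i}\nu_i$. On $\Gamma$ the mean curvatures $x\cdot\nu_i$ add up to zero, and so do their parts tangential to $\Gamma$. Hence $\sum\kappa_i=0$. We use geodesic collars $X_i(y,s)$, $y\in\Gamma$, $s\ge0$, and a cutoff function $\chi(s)$ which equals $1$ near $0$. For a function $u=(u_i)$ on $\Sigma$ with $\sum u_i=0$ on $\Gamma$ we put
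\[
\xi(y,s):=\frac23\sum_iu_i(y,s)\,\nu_i(y,0),\qquad
\Psi_i:=X_i+u_i\nu_i+\chi(s)\big(\xi\cdot\mu_i(y)\big)\mu_i .
\]
Outside the collars $\Psi:=x+u\nu$. For $s=0$ all three maps equal $y+\xi$. We call the image of $\Psi$ the \emph{graph} of $u$. By the implicit function theorem every cluster which is $C^1$-close to $\Sigma$ is a graph, and $u$ is as smooth as the cluster. The tangential correction is the one of \cite{DGK14}, except that we evaluate $u$ at $(y,s)$ instead of $(y,0)$. This keeps the equations local.

The \emph{rescaled flow} is $e^\tau M_t$, where $e^{-2\tau}=-2t$. It has normal velocity $h-H$. If it is the graph of $u(\tau)$, then
\begin{equation}\label{eq:nonlin}
\partial_\tau u=Lu+N_2(u,\nabla u)\nabla^2u+N_0(u,\nabla u),\qquad L:=\Delta-x\cdot\nabla+|A|^2+1,
\end{equation}
with the junction conditions
\begin{equation}\label{eq:bc}
\sum_iu_i=0,\qquad B_iu-B_{i+1}u=N_1^i(u,\nabla u),\qquad B_iu:=\partial_{\mu_i}u_i-\kappa_i\,\xi\cdot\mu_i .
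\end{equation}
Indeed, $-B_iu$ is the first variation of $\nu_i$ in the direction $\mu_i$. The terms $N$ are smooth. At $u=0$ the term $N_2$ vanishes, and $N_0$, $N_1^i$ vanish to second order. Dropping them gives the \emph{linearized problem}.

\section{The Generalized Principle of Linearized Stability}\label{sec:GPLS}

Let $\Sigma$ be a shrinker with flat ends and let $\rho:=e^{-|x|^2/2}$. On the space of functions which lie in $W^1_2(\rho)$ on each sheet and satisfy $\sum u_i=0$ on $\Gamma$, we consider
\begin{equation}\label{eq:Q}
Q(u):=\int_\Sigma\big(|\nabla u|^2-(|A|^2+1)u^2\big)\rho-\int_\Gamma\sum_i\kappa_i(\xi\cdot\mu_i)\,u_i\,\rho .
\end{equation}
The bilinear form behind the boundary term is symmetric because $\sum\kappa_i=0$. By Green's formula, $Q$ is the form of the self-adjoint operator $-L$ in $L_2(\rho)$ with the linearized conditions \eqref{eq:bc}. The spectrum is discrete, since the Gaussian weight makes $W^1_2(\rho)\hookrightarrow L_2(\rho)$ compact.

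Some eigenfunctions are always present. Let $\alpha\in\R$, $b\in\R^{n+1}$, and let $K$ be a skew-symmetric matrix. After rescaling, the flow $\eps b+\sqrt{2(\eps\alpha-t)}\,e^{\eps K}\Sigma$ is locally the graph of
\begin{equation}\label{eq:sym}
\eps\big(\alpha e^{2\tau}h+e^\tau\,b\cdot\nu+Kx\cdot\nu\big)+O(\eps^2).
\end{equation}
Hence the functions $h$, $b\cdot\nu$ and $Kx\cdot\nu$ belong to the eigenvalues $-2$, $-1$ and $0$ of $-L$. We denote their span by $\mathcal N$.

\begin{defi}
$\Sigma$ is \emph{normally stable} if $Q(u)>0$ for all $u\ne0$ which are orthogonal to $\mathcal N$ in $L_2(\rho)$.
\end{defi}

\begin{rem}
Apart from the eigenvalues $-2$ and $-1$ this is the normal stability of \cite{PSZ09}. The null space is the tangent space of the manifold of rotations of $\Sigma$, it is semi-simple by self-adjointness, and the rest of the spectrum is positive. The weaker condition $Q\ge0$ corresponds to the $F$-stability of \cite{CM12}.
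\end{rem}

We write $[u]_j:=\sum_{i\le j}|\nabla^iu|$. In Section \ref{sec:maxreg} we fix a small constant $\delta=\delta(n)>0$. A cluster is called \emph{$\Lambda$-close} to $\Sigma$ if it agrees in the ball $B_\Lambda$ with the graph of a function $u$ satisfying
\[
[u]_2\le\delta\Lambda^{-2}(1+|x|^2).
\]

\begin{thm}[GPLS]\label{thm:GPLS}
Let $\Sigma$ be a normally stable shrinker with flat ends. Then there are $\Lambda_0,\gamma,C>0$ with the following property. Let $\Lambda\ge\Lambda_0$ and let $(M_t)_{t\in[-1/2,t^*)}$ be a flow in $B_\Lambda$ such that $M_{-1/2}$ is $\Lambda$-close to $\Sigma$. Then $t^*\le C\Lambda^{-2}$, and one of the following alternatives holds.
\begin{itemize}
\item[(i)] As $t\uparrow t^*$, the clusters $M_t$ converge smoothly in $B_{\Lambda/2}$ to a regular cluster which is still a rescaled graph over $\Sigma$ near the grain. In particular no singularity has occurred in $B_{\Lambda/2}$.
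\item[(ii)] There are a point $x^*$ and a rotation $O$ with $|x^*|+|t^*|+|O-I|\le C\Lambda^{-2}$ such that
\[
\big(2(t^*-t)\big)^{-1/2}\,O^{-1}(M_t-x^*)\longrightarrow\Sigma\qquad\text{as }t\uparrow t^* .
\]
On each ball these clusters are eventually graphs over $\Sigma$, with all $C^j$-norms of order $(t^*-t)^\gamma$. The point $x^*$ is the only singular point in $B_{\Lambda/2}$ at time $t^*$.
\end{itemize}
\end{thm}

Alternative (i) only means that the given flow ends, for instance because of a singularity far away, before the grain has vanished.

\section{Maximal regularity}\label{sec:maxreg}

In this section we prove Theorem \ref{thm:GPLS}. We fix $p>n+2$ and $R_0\ge2\sqrt n+2$ such that $\Sigma=\mathcal C$ outside $B_{R_0-1}$.

\begin{lemma}\label{lem:local}
Let $r\ge R_0$ and $T,\tau_0>0$. There are $\eta,\vartheta>0$ and $C,C_j$ with the following property. Let $u$ be a smooth solution of \eqref{eq:nonlin}--\eqref{eq:bc} on $(\Sigma\cap B_{r+1})\times[0,T']$, where $T'\le T$, and let $[u]_1\le\eta$. Then on $\Sigma\cap B_r$
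\begin{align*}
\|u\|_{W^{2,1}_p}+\|u\|_{C^{1+\vartheta,(1+\vartheta)/2}}&\le C\big(\sup|u|+\|u(0)\|_{C^2}\big),\\
\|u(\tau)\|_{C^j}&\le C_j\sup|u|\qquad(\tau\ge\tau_0),
\end{align*}
where the right-hand sides refer to $B_{r+1}$. The same estimates hold on unit balls and for times up to $1$ for graphs over a hyperplane which move by mean curvature, with $\eta$ depending only on $n$.
\end{lemma}

\begin{proof}
We freeze the coefficients at $u=0$ and at a point of $\Gamma$. In collar coordinates the three metrics agree there. The principal part is therefore the heat equation for $(u_1,u_2,u_3)$ in a half space, with $\sum u_i=0$ and $\partial_s(u_i-u_j)=0$ on the boundary. The sum solves a Dirichlet problem and the differences solve Neumann problems. So the maximal $L_p$-regularity and Schauder estimates for scalar equations \cite[Chapter IV]{LSU68} apply. Away from $\Gamma$ the interior estimates apply in the same way.

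On a patch of diameter $d$ the remaining second order terms have coefficients bounded by $C(\eta+d)$. The map $N_1^i$ is Lipschitz in $(u,\nabla u)$ with constant $C\eta$. Hence its norm in the parabolic trace space is at most $C\eta$ times that of $(u,\nabla u)$. Both contributions are absorbed for small $\eta$ and $d$. Lower order terms and commutators are removed by interpolation on nested patches. This gives the $W^{2,1}_p$-estimate, and the H\"older estimate follows from $p>n+2$.

For positive times we cut off in $\tau$ and bootstrap with Schauder estimates. Since all terms $N$ vanish at $u=0$, the resulting bounds are linear in $\sup|u|$.
\end{proof}

The next lemma is the pseudolocality theorem of Ilmanen, Neves and Schulze \cite{INS19}. We include the argument, because junctions might enter the ball.

\begin{lemma}\label{lem:pseudo}
For each $\eta>0$ there are $\delta>0$ and $\ell>1$ with the following property. Let $(M_t)_{t\in[0,t^*)}$, $t^*\le1$, be a flow in $B_\ell$. Suppose that $M_0$ is a graph $z$ over a hyperplane through $0$ with $[z]_1\le2\delta$. Then $M_t\cap B_{2n+2}$ contains no junction and is a graph with $[z]_1\le\eta$, for all $t$.
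\end{lemma}

\begin{proof}
We write $o(1)$ for quantities which tend to $0$ as $\delta\to0$ and $\ell\to\infty$. By the localized monotonicity formula, all localized Gaussian density ratios centered in $B_{\ell/4}$ are at most $1+o(1)$. Junction points have density $\frac32$, so there are none. White's theorem \cite{Whi05}, see also \cite[Chapter 5]{Eck04}, states that a smooth flow with density ratios close to $1$ satisfies a scale-invariant curvature bound. Thus $|A|^2\le C/t$ in $B_{\ell/8}$.

We now place balls of radius $\varrho\sqrt t$, with $\varrho=\min\{\ell/32,\delta^{-1/2}\}$, on both sides of $M_0$. They show that in each ball of radius $\sqrt t$ the set $M_t$ lies within $o(1)\sqrt t$ of a horizontal hyperplane of height $o(1)$. Together with the curvature bound this makes the tangent planes horizontal up to $o(1)$. So $M_t$ is a union of graphs. Their number is continuous in $t$ and hence equals one.
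\end{proof}

We take $\eta$ from the last sentence of Lemma \ref{lem:local}. This fixes $\delta$ and $\ell$.

\begin{lemma}\label{lem:linear}
Let $\Sigma$ be normally stable. There are $\gamma_0\in(0,\frac12]$ and $C_1$ with the following property. Let $w\in W^{2,1}_{p,\mathrm{loc}}$ solve the linearized problem on $[0,T]$ with at most quadratic growth in $x$. If $w(0)=0$, then $w=0$. If $|w(0)|\le1+|x|^2$ and $T\ge2$, then
\[
w=\alpha e^{2\tau}h+e^\tau b\cdot\nu+Kx\cdot\nu+w_s,\qquad |\alpha|+|b|+|K|\le C_1,\qquad [w_s(T)]_2\le C_1e^{-\gamma_0T}(1+|x|^2).
\]
\end{lemma}

\begin{proof}
The energy estimate with cutoff functions shows that $w(\tau)=e^{\tau L}w(0)$ in $L_2(\rho)$. This proves uniqueness. Let $w_s$ be the component orthogonal to $\mathcal N$. Normal stability and the discreteness of the spectrum give $\|w_s(\tau)\|_{L_2(\rho)}\le Ce^{-\gamma_0\tau}$. By local estimates, $[w_s]_2\le Ce^{-\gamma_0\tau}$ on $B_{10R_0}$ for $\tau\ge1$. Since $w_s(0)$ is locally bounded, we also have $|w_s|\le Ce^{-\gamma_0\tau}$ on $\{|x|=R_0\}$ for all $\tau\ge0$.

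For $|x|\ge R_0$ the shrinker is flat, and
\[
(\partial_\tau-L)\big(e^{-\gamma_0\tau}|x|^2\big)=e^{-\gamma_0\tau}\big((1-\gamma_0)|x|^2-2n\big)\ge0 .
\]
The maximum principle, with a small multiple of $e^{C\tau}|x|^4$ added to control infinity, yields $|w_s|\le Ce^{-\gamma_0\tau}|x|^2$ there. In unrescaled variables the equation on $\mathcal C$ is the heat equation. Its interior estimates give the bound for the derivatives.
\end{proof}

The main step shows that closeness improves after a change of the blow-up point and a rotation.

\begin{lemma}\label{lem:step}
Let $\Sigma$ be normally stable. There are $T\ge3$, $R_1$, $\Lambda_0$, $C$ and $C_j$ such that every flow as in Theorem \ref{thm:GPLS} has the following properties, where $\eps:=\delta\Lambda^{-2}$.
\begin{itemize}
\item[(a)] For $t<\min\{t^*,\frac12\}$ the flow is a graph over $\mathcal C$ in $B_{\Lambda/2}\setminus B_{R_1}$. All its derivatives are bounded for $t$ away from $-\frac12$.
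\item[(b)] For $\tau\le T+1$, as long as the flow exists, the rescaled flow is a graph in $B_{e^\tau\Lambda/2}$. It satisfies $[u]_1\le C\eps(1+|x|^2)$, and $[u]_j\le C_j\eps(1+|x|^2)$ if $\tau\ge\frac12$.
\item[(c)] If the flow exists at $\bar t:=-\frac12e^{-2T}$, then there are $x',t',O$ with $|x'|+|t'|+|O-I|\le C\eps$ such that $(2(t'-\bar t))^{-1/2}O^{-1}(M_{\bar t}-x')$ is $2\Lambda$-close to $\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Constants without the index $T$ do not depend on $T$, which is chosen in Step 3.

\emph{Step 1: The ends.} Choose $R_1$ so large that each ball $B_\ell(x)$ with $x\in\mathcal C$ and $|x|\ge R_1-1$ lies outside $B_{R_0+1}$ and at distance at least $1$ from all other rays. By the avoidance of balls, $M_t$ stays within distance $\sqrt{2n}$ of $M_{-1/2}$ for $t\le\frac12$. Lemma \ref{lem:pseudo} therefore shows that for $R_1-1\le|x|\le\Lambda-\ell$ the flow is a graph $z$ over $\mathcal C$ with $[z]_1\le\eta$. With Lemma \ref{lem:local} this proves (a).

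The function $z$ solves $\partial_tz=a^{ij}z_{ij}$ with $0<(a^{ij})\le I$. Let $m_1(t)$ be the supremum of $|z|$ on $\{|x|=R_1\}$ up to time $t$. Then $C\eps(|x|^2+2n(t+\frac12))+m_1$ is a supersolution. If $C$ is large in terms of $\delta$, it dominates $|z|$ initially, on $\{|x|=R_1\}$ and on $\{|x|=\Lambda-\ell\}$. The maximum principle and Lemma \ref{lem:local} give
\begin{equation}\label{eq:far}
[z]_j\le C_j\big(\eps|x|^2+m_1(t)\big)\qquad\text{for }R_1+1\le|x|\le\tfrac23\Lambda .
\end{equation}
This holds for all times if $j\le1$, and for $t\ge-\frac14$ if $j\ge2$.

\emph{Step 2: The core.} Let $R_2:=e^{T+1}(R_1+2)$. For $\tau\le T+1$ the region outside $B_{R_2}$ in rescaled variables is covered by \eqref{eq:far}. Let $\tau^*\le T+1$ be maximal such that on $[0,\tau^*)$ the rescaled flow exists and is a graph in $B_{R_2}$ with $[u]_1\le\sqrt\eps$. Let $m\le\sqrt\eps$ be the supremum of $|u|$ on this set. Then $m_1\le m$. By \eqref{eq:far} and Lemma \ref{lem:local}, for large $\Lambda$ the function $u/(\eps+m)$ is bounded in $W^{2,1}_p$ and in $C^{1+\vartheta,(1+\vartheta)/2}$ on compact sets. It is also bounded by $C_T(1+|x|^2)$.

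We claim that $m\le C_T\eps$ for large $\Lambda$. Otherwise there are flows with $\Lambda\to\infty$ and $m/\eps\to\infty$. By the H\"older bound, $\tau^*$ stays away from $0$. Since $m\to0$, the terms $N$ disappear in the limit. So a subsequence of $u/m$ converges to a solution of the linearized problem with quadratic growth and zero initial value, whose supremum on $B_{R_2}$ is $1$. This contradicts Lemma \ref{lem:linear}.

It follows that $[u]_1\le C_T\eps<\sqrt\eps$ on $B_{R_2}$. Hence $\tau^*$ is either $T+1$ or the end of the lifespan. Now (b) follows from Lemma \ref{lem:local} and \eqref{eq:far}.

\emph{Step 3: The improvement.} Suppose that (c) fails for a sequence of flows with $\Lambda\to\infty$. By Step 2 a subsequence of $u/\eps$ converges to a solution $w$ as in Lemma \ref{lem:linear}, locally smoothly for $\tau>0$. We choose $t':=\eps\alpha$, $x':=\eps b$ and $O:=e^{\eps K}$. Let $\tilde u$ be the graph function of the cluster in (c). By \eqref{eq:sym}, $\tilde u/\eps\to w_s(T)$ in $C^2_{\mathrm{loc}}$.

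It remains to control $\tilde u$ far out. Choose $R_3=R_3(T)\ge R_1+1$ with $m\le\eps R_3^2$. For $|x|\ge R_3$ the right-hand side of \eqref{eq:far} is at most $C_j\eps|x|^2$. The rigid motion changes $[z]_2$ by at most $C\eps|x|^2$ there, with $C$ independent of $T$. After the dilation by $e^T(1+o(1))$ we obtain
\[
[\tilde u]_2\le C_2e^{-T}\eps|x|^2\qquad\text{for }2e^TR_3\le|x|\le\tfrac13e^T\Lambda ,
\]
with $C_2$ independent of $T$. We fix $T\ge3$ so that $C_1e^{-\gamma_0T}$ and $C_2e^{-T}$ are at most $\frac1{20}$. Then $[\tilde u]_2\le\frac\eps{10}(1+|x|^2)$ on $B_{3\Lambda}$ for large $\Lambda$. Cutting $\tilde u$ off outside $B_{2\Lambda+1}$ shows that the cluster is $2\Lambda$-close, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GPLS}]
We apply Lemma \ref{lem:step} repeatedly. The $i$-th step uses a center $(x_i,t_i)$, a rotation $O_i$, a scale $\lambda_i$, the radius $2^i\Lambda$ and $\eps_i=4^{-i}\eps$. By (c),
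\[
\frac{\lambda_{i+1}}{\lambda_i}=e^{-T}\big(1+O(\eps_i)\big),\qquad
\frac{|x_{i+1}-x_i|}{\lambda_i}+\frac{|t_{i+1}-t_i|}{\lambda_i^2}+|O_{i+1}-O_i|\le C\eps_i .
\]
Since $2e^{-T}<\frac14$, the balls used in the successive steps are nested. The annuli from (a) overlap, and the flow remains smooth in each of them for all later times.

Suppose that the flow ends during some step. Then (a) for the earlier steps, and (b) together with Lemma \ref{lem:local} for the last one, give uniform bounds for all derivatives as $t\uparrow t^*$. This is alternative (i).

Otherwise $(x_i,t_i,O_i)$ converges to some $(x^*,t_\infty,O)$. At scale $\lambda_i$ the limit differs from the $i$-th frame by $O(\eps_i)$. The intervals $\tau\in[\frac12,T+1]$ of consecutive steps overlap. So (b) gives the convergence in (ii) as $t\uparrow t_\infty$, with $\gamma=(\log2)/T$. The flow is singular at $(x^*,t_\infty)$, and therefore $t^*=t_\infty$. By (a) there is no other singular point in $B_{\Lambda/2}$.
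\end{proof}

\section{Application}\label{sec:Application}\label{sec:appl}

We now verify normal stability. In our three examples two curved sheets with curvature $\kappa$ and one flat sheet meet at each junction. Let $u_+$ and $u_-$ be the values of $u$ on the curved sheets, taken with respect to the outer normal of the grain. Let $u_0$ be the value on the flat sheet, oriented so that the constraint on $\Gamma$ is
\[
u_0=u_+-u_- .
\]
Split $\xi$ into its radial component $\xi_1$ and its component $\xi_2=u_0$ normal to the flat sheet. With $\theta=\frac\pi3$ we have $u_\pm=\xi_1\sin\theta\pm\xi_2\cos\theta$. The boundary integrand in \eqref{eq:Q} becomes
\[
2\kappa\sin\theta\cos\theta\,(\xi_1^2-\xi_2^2)=q\,(u_+^2+u_-^2)-\beta u_0^2 ,
\]
with $q=\kappa\cot\theta$ and $\beta=\kappa/\sin\theta=\beta(R)$. So each curved sheet carries the Robin coefficient $q$, and the flat sheet carries the coefficient $-\beta$.

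In each symmetry class we will find a subspace on which $Q$ is positive definite, and whose codimension equals the number of independent elements of $\mathcal N$ in that class. By the min-max principle this proves normal stability.

We start with the lens. We expand in spherical harmonics of degree $l$ on $S^{n-1}$, where for $n=1$ only $l=0,1$ occur. For the cap and for the flat sheet we obtain
\begin{align*}
Q_l(u)&=\int_0^S\Big(u'^2-\Big(|A|^2+1-\frac{l(l+n-2)}{r^2}\Big)u^2\Big)\rho_0\,ds-q\,(u^2\rho_0)(S),\\
P_l(u_0)&=\int_R^\infty\Big(u_0'^2-\Big(1-\frac{l(l+n-2)}{r^2}\Big)u_0^2\Big)\rho_0\,dr+\beta\,(u_0^2\rho_0)(R).
\end{align*}
We further split according to the reflection $z\mapsto-z$. For \emph{even} perturbations $u_+=u_-=u$, $u_0=0$ and $Q=2Q_l(u)$. For \emph{odd} ones $u_+=-u_-=u$, $u_0(R)=2u(S)$ and $Q=2Q_l(u)+P_l(u_0)$. The elements of $\mathcal N$ are distributed as follows.
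\begin{center}
\begin{tabular}{l|ll}
& $l=0$ & $l=1$\\\hline
even & $u=h$ (dilation) & $u=\sigma$ (horizontal translations)\\
odd & $(u,u_0)=(c,1)$ (vertical translation) & $(u,u_0)=(g,r)$ (rotations)
\end{tabular}
\end{center}

For $l\ge1$ we use the ground state substitution. If $V>0$ on $(0,S]$ and $L_lV\le0$, then
\begin{equation}\label{eq:ground}
Q_l(u)\ge\int_0^SV^2\Big(\Big(\frac uV\Big)'\Big)^2\rho_0\,ds+\Big(\frac{V'}V-q\Big)(u^2\rho_0)(S).
\end{equation}
This follows from an integration by parts if $u$ vanishes near $0$, and in general by density. For $l=0$ we need the following consequence of Lemma \ref{lem:jacobi}.

\begin{lemma}\label{lem:sturm}
Let $\zeta\le\cot\theta/\kappa(S)$. Then the form $Q_0(u)-\zeta\,(u^2\rho_0)(S)$ is positive definite on a subspace of codimension one.
\end{lemma}

\begin{proof}
Otherwise the second eigenvalue is not positive. By Sturm's comparison theorem $j$ then either has two zeros in $(0,S]$, or it satisfies $j(S)<0$ and $j'/j\le q+\zeta$ at $S$. The first case is impossible because $f=j/h$ is strictly decreasing. In the second case Lemma \ref{lem:jacobi} gives $j'/j-q=f'/f>\cot\theta/\kappa(S)$ at $S$, a contradiction.
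\end{proof}

On the flat sheet we complete a square. If $m$ is a bounded solution of
\begin{equation}\label{eq:riccati}
m'+m^2-\beta(r)m+1\le0\qquad\text{on }[R,\infty),
\end{equation}
then
\begin{equation}\label{eq:flat}
P_0(u_0)\ge\int_R^\infty(u_0'-mu_0)^2\rho_0\,dr+\big(\beta-m(R)\big)(u_0^2\rho_0)(R).
\end{equation}

\begin{lemma}\label{lem:riccati}
For the lens there is a bounded solution of \eqref{eq:riccati} with $m(R)\le\beta+\frac1{3\beta}$.
\end{lemma}

\begin{proof}
Let $N(r):=(n-1)/r^2=1-\beta(r)/r$, so that $\beta'(r)=1+N$. For $m=1/(\beta(r)+y)$ with $y\ge0$, inequality \eqref{eq:riccati} is equivalent to
\[
N+y'\ge y\,(\beta(r)+y).
\]
The choice $y=0$ is always admissible, and it proves the claim if $\beta^2\ge\frac23$.

Let $\beta^2<\frac23$. Lemma \ref{lem:beta} gives $\beta^2\ge\frac12$ and $R^2>6$, and hence $N(R)>\frac23$. We take $y:=N/(\beta(r)+2)$. A direct computation shows that the required inequality reduces to $2\beta(r)+1\ge4/r$. This holds for $r\ge R$. Since $y(R)>\frac29$ and $\beta+\frac1{3\beta}>1$, we get
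\[
\big(\beta+y(R)\big)\Big(\beta+\frac1{3\beta}\Big)>\frac12+\frac13+\frac29>1 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lens}
The lens is normally stable for every $n\ge1$.
\end{lemma}

\begin{proof}
We distinguish six cases.

\emph{1.\ Case (even, $l=0$).} This is Lemma \ref{lem:sturm} with $\zeta=0$.

\emph{2.\ Case (even, $l=1$).} We have $g>0$ and $L_1g=0$. By \eqref{eq:ground}, $Q_1$ is positive definite on $\{u(S)=0\}$, which has codimension one.

\emph{3.\ Case (even, $l\ge2$).} It suffices to show that $Q_2$ is positive definite. Consider
\[
V:=nk-zc=r\sigma-v .
\]
Then $V(0)=0$ and $V'=nk'+\sigma c+z\sigma\kappa>0$, so $V>0$. From \eqref{eq:id2} and $r\sigma=h-zc$ we get
\[
L_2(r\sigma)=2v-2\kappa\sigma^2,\qquad L_2v=2v-2nk^2v,\qquad L_2V=-2k^2(r^2\kappa-nv).
\]
Since $\kappa$ is increasing and $g\le rc$, the last identity in \eqref{eq:first} gives $v\le\kappa r^2/(n+2)$. Hence $L_2V\le0$. At $S$ we find from \eqref{eq:rim} and Lemma \ref{lem:shape}
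\[
\frac{V'}V-q=\Big(\frac Rn-\frac1R\Big)\cos\theta>0 .
\]
The claim follows from \eqref{eq:ground}.

\emph{4.\ Case (odd, $l=0$).} Let $m$ be as in Lemma \ref{lem:riccati}. Because $u_0(R)=2u(S)$, estimate \eqref{eq:flat} yields
\[
Q\ge2\Big(Q_0(u)-\zeta\,(u^2\rho_0)(S)\Big)+\int_R^\infty(u_0'-mu_0)^2\rho_0\,dr ,
\]
where
\[
\zeta:=2\big(m(R)-\beta\big)\le\frac2{3\beta}=\frac{\cot\theta}{\kappa(S)} .
\]
If $u=0$, then $u_0(R)=0$ and the integral vanishes only for $u_0=0$. So Lemma \ref{lem:sturm} shows that $Q$ is positive definite on a subspace of codimension one.

\emph{5.\ Case (odd, $l=1$).} We substitute the positive solution $(g,r)$ on both parts. At $S$ we have $g'/g-q=2/R-2\beta$. The boundary terms therefore add up to $(4/R-4\beta)u^2+(\beta-1/R)u_0^2=0$, and
\[
Q\ge2\int_0^Sg^2\Big(\Big(\frac ug\Big)'\Big)^2\rho_0\,ds+\int_R^\infty r^2\Big(\Big(\frac{u_0}r\Big)'\Big)^2\rho_0\,dr .
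\]
Hence $Q\ge0$, with equality only for multiples of $(g,r)$.

\emph{6.\ Case (odd, $l\ge2$).} The form is strictly larger than the one in Case 5, so it is positive definite.
\end{proof}

\begin{lemma}\label{lem:spoonstar}
The Brakke spoon and the three-ray star are normally stable.
\end{lemma}

\begin{proof}
In both cases $\dim\mathcal N=4$. We use the turning angle as the variable on the arcs, so that $ds=d\phi/h$ and $\rho=C_*/h$, and we divide $Q$ by $C_*$. Each of the arcs in \eqref{eq:AL} then contributes
\[
E(u)-\frac1{\sqrt3}\,u(\Phi)^2,\qquad E(u):=\int_0^\Phi\big(u_\phi^2-(1+h^{-2})u^2\big)\,d\phi .
\]
On a ray we apply \eqref{eq:flat} with $m=1/r$. The ray contributes at least $-d\,u_0(R)^2$, where
\[
d:=\frac2{\sqrt3}\big(R^{-2}-1\big)>0
\]
by Lemma \ref{lem:planar}. Equality holds only if $u_0$ is a multiple of $r$. The function $g=h_\phi$ solves the Euler--Lagrange equation of $E$. It satisfies $g(0)=0$ and, by \eqref{eq:AL},
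\[
\frac{g_\phi(\Phi)}{g(\Phi)}=o:=\frac1{\sqrt3}+2d .
\]

\emph{1.\ Case (spoon).} For perturbations which are odd under the reflection we have $u(0)=0$ and $u_0(R)=2u(\Phi)$. Thus $Q\ge2\big(E(u)-o\,u(\Phi)^2\big)$. The function $g$ is an eigenfunction of this form with eigenvalue $0$ and exactly one interior zero. So $0$ is the second eigenvalue, and $Q$ is positive definite on a subspace of codimension two. This accounts for the rotation and one translation.

For even perturbations $Q=2\big(E(u)-u(\Phi)^2/\sqrt3\big)$. We first impose $u(0)=0$. Since $1/\sqrt3<o$, the second eigenvalue of the resulting problem is strictly larger than the previous one, and hence positive. Again $Q$ is positive definite on a subspace of codimension two. This accounts for the dilation and the other translation.

\emph{2.\ Case (star).} We parametrize each of the three sides by $\phi\in[-\Phi,\Phi]$ and split $u$ into its even and odd part there. Let $b_i$ be the value of the odd part at $\phi=\Phi$ on the $i$-th side. We impose four linear conditions: the three even parts vanish at $\pm\Phi$, and $b_1+b_2+b_3=0$.

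By Lemma \ref{lem:planar} we have $1+h^{-2}\le7<9=(\pi/2\Phi)^2$. So each non-zero even part makes a positive contribution. Since $g>0$ on $(0,\Phi]$, the ground state substitution shows that the odd part contributes at least $2(o-1/\sqrt3)b_i^2=4d\,b_i^2$. Equality holds only for multiples of $g$. On the rays $u_0(R)=b_i+b_{i+1}$, with indices modulo $3$. Therefore
\[
Q\ge d\sum_i\big(4b_i^2-(b_i+b_{i+1})^2\big)=d\sum_i(b_i-b_{i+1})^2 .
\]
If $Q\le0$, then all $b_i$ vanish, and the equality cases give $u=0$. Hence $Q$ is positive definite on a subspace of codimension four.
\end{proof}

The hypothesis of the stability principle is now verified in all cases, and we arrive at our main result.

\begin{thm}[Stability of self-shrinking grains]\label{thm:main}
Let $\Sigma$ be the lens in $\R^{n+1}$, $n\ge1$, or let $n=1$ and let $\Sigma$ be the Brakke spoon or the three-ray star. Then the non-positive eigenvalues of $-L$ are $-2$, $-1$ and $0$, with multiplicities $1$, $n+1$ and $n$.

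Moreover, there are $\Lambda_0,\gamma,C>0$ with the following property. Let $\Lambda\ge\Lambda_0$, and let $(M_t)_{t\in[-1/2,t^*)}$ be a mean curvature flow with triple junctions in $B_\Lambda$ which is $\Lambda$-close to $\Sigma$ at $t=-\frac12$. Then either the flow ends without a singularity in $B_{\Lambda/2}$ while the grain is still present, or the grain shrinks to a point $x^*$ at time $t^*$. In the second case there is a rotation $O$ with $|x^*|+|t^*|+|O-I|\le C\Lambda^{-2}$ such that
\[
\frac{M_t-x^*}{\sqrt{2(t^*-t)}}\longrightarrow O\Sigma\qquad\text{as }t\uparrow t^* ,
\]
locally smoothly up to the junctions and at the rate $(t^*-t)^\gamma$.
\end{thm}

\begin{proof}
The shrinkers have flat ends and are normally stable by Lemmas \ref{lem:lens} and \ref{lem:spoonstar}. The multiplicities are those of the eigenfunctions in $\mathcal N$. The remaining statements follow from Theorem \ref{thm:GPLS}.
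\end{proof}

\begin{rem}
Suppose that some flow has $\Sigma$ as a smooth blow-up limit at a point. Shortly before the singular time a rescaling of it is $2\Lambda_0$-close to $\Sigma$. Every flow which is sufficiently $C^2$-close to it at that time is then $\Lambda_0$-close, and Theorem \ref{thm:main} applies to it. Thus a perturbation of the flow changes the blow-up only by a rotation. For the three planar shrinkers this is the dynamical stability conjectured in \cite{MNPS24}.
\end{rem}

\end{document}
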